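# A short proof of Komlós's lemma for strong supermartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czichowsky and Schachermayer showed that every sequence of nonnegative martingales, or optional strong supermartingales, starting at 1 has convex combinations that converge in probability at all stopping times simultaneously. We give a short proof based on Komlós's lemma for random variables and Fatou's lemma. The limit is a pointwise limit inferior, and the only estimate is a telescoping sum. The proof uses no path regularity, section theorem or decomposition of supermartingales, and it is valid for an arbitrary filtration. We also deduce the corresponding result for left limits.

## 1. Introduction

Komlós's lemma [10, 5] says that any sequence of nonnegative random variables can be made to converge almost surely by passing to convex combinations. Czichowsky and Schachermayer [4] found a version for processes: for a sequence of nonnegative martingales starting at 1, a single choice of convex combinations gives convergence in probability at *every* stopping time. The purpose of this note is to give an elementary proof of their theorem.

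The difficulty is that there are uncountably many stopping times. Countably many times can be handled at once, and this is how Föllmer and Kramkov [8] construct the Fatou limit, a càdlàg supermartingale obtained by regularizing the limits at rational times. At a given stopping time, however, the Fatou limit may have the wrong value.

The proof in [4] corrects the Fatou limit along countably many stopping times and checks that the result is an optional strong supermartingale in the sense of Mertens [12]. The corrections are identified with right jumps in the Mertens decomposition. This bounds their total size and allows an exhaustion argument. The theorem is then extended to local martingales by localization. The extension to strong supermartingales uses the Mertens decomposition again, together with a compactness theorem of Campi and Schachermayer [2] for processes of finite variation. The latter theorem also underlies Melnikov's recent work [11] on Fatou limits of stochastic integrals.

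We keep two ideas from these papers: we first obtain convergence at rational times, as in [8], and then argue by exhaustion, as in [4]. The simplification comes from two changes.

First, our candidate for the limit is the pointwise limit inferior of the processes. It is a strong supermartingale by Fatou's lemma, and passing to convex combinations can only increase it. So there is no corrected process to construct or verify, and martingales need no separate treatment.

Second, we bound the possible increases by a direct comparison. If two nonnegative strong supermartingales agree at rational times, then the expectation of either one at a stopping time dominates that of the other at any strictly later stopping time. The increases therefore telescope, and the Mertens decomposition is not needed.

Section 2 contains the statements. The main theorem is proved in Section 3, and its extension to left limits in Section 4.

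## 2. Formulation and main results

Let $(\Omega,\mathcal F,P)$ be a probability space with a filtration $(\mathcal F_t)_{0\le t\le1}$, and let $\mathcal T$ be the set of $[0,1]$-valued stopping times. The usual conditions are assumed only in Theorem 2.5 and its proof.

Given a sequence $(f_n)_{n=1}^\infty$ of random variables or processes, we call $(\widehat f_n)_{n=1}^\infty$ a *refinement* of it if
$$\widehat f_n\in\operatorname{conv}(f_n,f_{n+1},\dots)\qquad\text{for all } n.$$
A refinement of a refinement is again a refinement, and we have pointwise
$$\liminf_{n} f_n\le\liminf_{n}\widehat f_n\le\limsup_{n}\widehat f_n\le\limsup_{n} f_n. \tag{2.1}$$

We use Komlós's lemma in the following form.

**Lemma 2.1** ([5], Lemma A1.1). *Every sequence of $[0,\infty)$-valued random variables has a refinement that converges almost surely to a $[0,\infty]$-valued random variable.*

The same weights can be made to work for countably many sequences. To see this, apply the lemma on $\Omega\times\mathbb N$ under the product of $P$ and a probability that charges every integer.

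**Definition 2.2.** A real-valued optional process $X$ is an *optional strong supermartingale* if $X_\tau$ is integrable for all $\tau\in\mathcal T$ and
$$X_\sigma\ge E[X_\tau\mid\mathcal F_\sigma]\qquad\text{for all }\sigma\le\tau\text{ in }\mathcal T. \tag{2.2}$$

The next two statements are Theorems 2.6 and 2.7 of [4]. By optional sampling, the first is a special case of the second.

**Theorem 2.3.** *Let $(M^n)_{n=1}^\infty$ be nonnegative càdlàg martingales with $M^n_0=1$. Then there are a refinement $(\widetilde M^n)_{n=1}^\infty$ and a nonnegative optional strong supermartingale $X$ such that $\widetilde M^n_\tau\to X_\tau$ in probability for every $\tau\in\mathcal T$.*

**Theorem 2.4.** *Let $(X^n)_{n=1}^\infty$ be nonnegative optional strong supermartingales with $X^n_0=1$. Then there are a refinement $(\widetilde X^n)_{n=1}^\infty$ and a nonnegative optional strong supermartingale $X$ such that*
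$$\widetilde X^n_\tau\xrightarrow{\;P\;}X_\tau\qquad\text{for every }\tau\in\mathcal T.$$
*One can take $X=\liminf_n\widetilde X^n$ where this is finite, and $X=0$ elsewhere.*

The last assertion is a by-product of our proof, and it makes left limits easy to treat. Under the usual conditions, almost all paths of an optional strong supermartingale have left and right limits ([7], Appendix I, Theorem 4). We put $X_{0-}=X_0$ and $\mathcal F_{0-}=\mathcal F_0$.

Following [3], a real-valued predictable process $X$ is a *predictable strong supermartingale* if, for all predictable $\sigma\le\tau$ in $\mathcal T$, the variable $X_\tau$ is integrable and $X_\sigma\ge E[X_\tau\mid\mathcal F_{\sigma-}]$. The following is Theorem 2.11 of [4], up to the convention at time 0.

**Theorem 2.5.** *Assume the usual conditions, and let $(X^n)_{n=1}^\infty$ be as in Theorem 2.4. Then there are a refinement $(\widetilde X^n)_{n=1}^\infty$, a nonnegative optional strong supermartingale $X^{(1)}$ and a nonnegative predictable strong supermartingale $X^{(0)}$ such that*
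$$\widetilde X^n_\tau\xrightarrow{\;P\;}X^{(1)}_\tau\quad\text{and}\quad\widetilde X^n_{\tau-}\xrightarrow{\;P\;}X^{(0)}_\tau\qquad\text{for every }\tau\in\mathcal T, \tag{2.3}$$
*and*
$$X^{(1)}_{\tau-}\ge X^{(0)}_\tau\ge E[X^{(1)}_\tau\mid\mathcal F_{\tau-}]\qquad\text{for every predictable }\tau\in\mathcal T. \tag{2.4}$$

## 3. Proof of Theorems 2.3 and 2.4

The plan is to refine the sequence until its limit inferior cannot be increased any further. The first lemma shows that convergence then follows. It is a variant of Lemma 3.2 of [4]; see Kardaras and Žitković [9] for related criteria.

**Lemma 3.1.** *Let $(f_n)_{n=1}^\infty$ be $[0,\infty)$-valued random variables such that $f:=\liminf_n f_n$ is a.s. finite. If every refinement of $(f_n)_{n=1}^\infty$ has limit inferior $f$ a.s., then $f_n\to f$ in probability.*

*Proof.* Put $g_n=\inf_{k\ge n}f_k$ and $h_n=(f_n-g_n)\wedge1$. Since $g_n\uparrow f$, it suffices to show that $E[h_n]\to0$.

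Suppose instead that $E[h_{n_j}]\ge\alpha>0$ along a subsequence. By Lemma 2.1 there are $\widehat h_j\in\operatorname{conv}(h_{n_j},h_{n_{j+1}},\dots)$ converging a.s. to some $h$, and $E[h]\ge\alpha$ by bounded convergence. Applying the same weights to the $f_n$ gives a refinement $(\widehat f_j)_{j=1}^\infty$ of $(f_n)_{n=1}^\infty$. As $f_n\ge g_j+h_n$ for $n\ge j$, we have $\widehat f_j\ge g_j+\widehat h_j$. Hence $\liminf_j\widehat f_j\ge f+h$ a.s., contrary to the hypothesis. ∎

Let $\mathfrak X$ be the set of $[0,\infty]$-valued optional processes that start at 1 and satisfy (2.2). For $Y\in\mathfrak X$ and $\tau\in\mathcal T$ we have $E[Y_\tau]\le1$, so $Y_\tau$ is a.s. finite. For a sequence $S=(X^n)_{n=1}^\infty$ in $\mathfrak X$, define
$$L(S)_t(\omega):=\liminf_{n\to\infty}X^n_t(\omega)\qquad\text{for all }(\omega,t).$$
This process is optional and starts at 1. For $\sigma\le\tau$ in $\mathcal T$, the conditional Fatou lemma gives
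$$E[L(S)_\tau\mid\mathcal F_\sigma]\le\liminf_n E[X^n_\tau\mid\mathcal F_\sigma]\le L(S)_\sigma.$$
Thus $L(S)\in\mathfrak X$. By (2.1), refining $S$ can only increase $L(S)$.

The second lemma bounds the sum of such increases once the values at rational times are fixed.

**Lemma 3.2.** *Let $Y^0\le Y^1\le\cdots$ be processes in $\mathfrak X$ such that $Y^k_q=Y^0_q$ a.s. for all $k$ and all rational $q\in[0,1]$. Then, for any $\tau_1,\tau_2,\ldots\in\mathcal T$,*
$$\sum_{k=1}^\infty E\big[Y^k_{\tau_k}-Y^{k-1}_{\tau_k}\big]\le1.$$

*Proof.* Fix $K$. We list the values of $\tau_1,\dots,\tau_K$ in increasing order by setting $\sigma_0=0$ and
$$\sigma_{j+1}=\min\big(\{\tau_k: k\le K,\ \tau_k>\sigma_j\}\cup\{1\}\big).$$
These are stopping times, since $\{\sigma_{j+1}\le t\}=\bigcup_{k\le K}\{\sigma_j<\tau_k\le t\}$ for $t<1$. For each $\omega$ and $k\le K$, the value $\tau_k(\omega)$ occurs among $\sigma_0(\omega),\dots,\sigma_K(\omega)$. As $Y^k\ge Y^{k-1}$, it follows that a.s.
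$$\sum_{k=1}^K\big(Y^k_{\tau_k}-Y^{k-1}_{\tau_k}\big)\le\sum_{k=1}^K\sum_{j=0}^K\big(Y^k_{\sigma_j}-Y^{k-1}_{\sigma_j}\big)=\sum_{j=0}^K\big(Y^K_{\sigma_j}-Y^0_{\sigma_j}\big). \tag{3.1}$$

For fixed $j$, the stopping times $\varrho_m=2^{-m}\lceil2^m\sigma_j\rceil\in\mathcal T$ decrease to $\sigma_j$, and each takes finitely many rational values. Therefore
$$E[Y^0_{\sigma_j}]\ge E[Y^0_{\varrho_m}]=E[Y^K_{\varrho_m}]\ge E[Y^K_{\varrho_m\vee\sigma_{j+1}}].$$
At each $\omega$, either $\sigma_j<\sigma_{j+1}$ or $\sigma_j=\sigma_{j+1}=1$. In both cases $\varrho_m\vee\sigma_{j+1}=\sigma_{j+1}$ for all large $m$. Fatou's lemma thus yields
$$E[Y^0_{\sigma_j}]\ge E[Y^K_{\sigma_{j+1}}].$$
Consequently, the expectation of the right-hand side of (3.1) is at most
$$\sum_{j=0}^K\big(E[Y^K_{\sigma_j}]-E[Y^K_{\sigma_{j+1}}]\big)\le E[Y^K_0]=1.$$
Letting $K\to\infty$ completes the proof. ∎

We now refine repeatedly, each time realizing at least half of the largest possible increase. This kind of selection is familiar from the ordering principle of Brezis and Browder [1].

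*Proof of Theorems 2.3 and 2.4.* It suffices to prove Theorem 2.4. By Lemma 2.1, the given sequence has a refinement $S_0$ that converges a.s. at every rational time. By (2.1), all refinements of $S_0$ have a.s. the same limits at these times.

Given $S_{k-1}$, put
$$\delta_k:=\sup\big\{E[L(S)_\tau-L(S_{k-1})_\tau]:\ S\text{ refines }S_{k-1},\ \tau\in\mathcal T\big\}\in[0,1].$$
Choose a refinement $S_k$ of $S_{k-1}$ and a stopping time $\tau_k$ for which this expectation is at least $\delta_k/2$. Lemma 3.2, applied to $Y^k=L(S_k)$, gives $\sum_k\delta_k\le2$. In particular $\delta_k\to0$.

Let $\widetilde X^n$ be the $n$th term of $S_n$, and put $\widetilde S=(\widetilde X^n)_{n=1}^\infty$. Then $\widetilde S$ refines the given sequence. For each $k$, it also agrees with a refinement of $S_{k-1}$ up to finitely many terms, and so does every refinement $S$ of $\widetilde S$. Finitely many terms do not affect $L$. Hence, for all such $S$, all $\tau\in\mathcal T$ and all $k$,
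$$0\le E[L(S)_\tau-L(\widetilde S)_\tau]\le E[L(S)_\tau-L(S_{k-1})_\tau]\le\delta_k.$$
Since $L(S)\ge L(\widetilde S)$ and $\delta_k\to0$, we conclude that $L(S)_\tau=L(\widetilde S)_\tau$ a.s.

Now fix $\tau\in\mathcal T$. Every refinement of the random variables $\widetilde X^n_\tau$ is obtained by evaluating a refinement of $\widetilde S$ at $\tau$. Lemma 3.1 therefore applies, and $\widetilde X^n_\tau\to L(\widetilde S)_\tau$ in probability.

Finally, set $X=L(\widetilde S)$ where this is finite and $X=0$ elsewhere. Then $X$ is real-valued and optional, and $X_\tau=L(\widetilde S)_\tau$ a.s. for every $\tau\in\mathcal T$. As $L(\widetilde S)\in\mathfrak X$, the process $X$ is a nonnegative optional strong supermartingale with the required property. ∎

## 4. Proof of Theorem 2.5

In [4], the limit of the left limits is defined separately at accessible and at totally inaccessible times, and the latter case requires a uniform upcrossing estimate. A pointwise limit inferior of predictable processes is automatically predictable, so we can avoid this distinction.

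We now assume the usual conditions. Besides the existence of left limits recalled in Section 2, we use two standard facts from [6], Chapter IV and its appendix.

- If an optional process $Z$ has left and right limits, then $Z_-$ is predictable, and the set $\{Z\ne Z_-\}$ is covered by the graphs of countably many stopping times.
- Every predictable $\tau\in\mathcal T$ is *announced* by stopping times $\tau_k\uparrow\tau$ with $\tau_k<\tau$ on $\{\tau>0\}$. For such a sequence, $\mathcal F_{\tau-}=\bigvee_k\mathcal F_{\tau_k}$.

*Proof of Theorem 2.5.* Choose $\varrho_1,\varrho_2,\ldots\in\mathcal T$ whose graphs cover $\bigcup_n\{X^n\ne X^n_-\}$. By Lemma 2.1, there is a refinement whose left limits converge a.s. in $[0,\infty]$ at each $\varrho_m$. Apply Theorem 2.4 to this refinement to obtain $(\widetilde X^n)_{n=1}^\infty$ and its limit $X^{(1)}$. By (2.1), the sequences $(\widetilde X^n_{\varrho_m-})_{n=1}^\infty$ still converge a.s.

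Define the predictable process $X^{(0)}$ as $\liminf_n\widetilde X^n_-$ where this is finite, and as $0$ elsewhere. Fix $\tau\in\mathcal T$. The maximal inequality for nonnegative supermartingales, applied along the rationals, gives $P(\widetilde X^n_{\tau-}>c)\le1/c$ for all $n$ and $c>0$. By Fatou's lemma, $\liminf_n\widetilde X^n_{\tau-}$ is then a.s. finite, and so it equals $X^{(0)}_\tau$ a.s.

On $\bigcup_m\{\tau=\varrho_m\}$, the sequence $\widetilde X^n_{\tau-}$ converges a.s. On the complement it coincides with $\widetilde X^n_\tau$, which converges in probability to its limit inferior by Theorem 2.4. In both cases the limit is $X^{(0)}_\tau$. This proves (2.3).

The remaining inequalities follow from Fatou's lemma, much as in [4]. Let $\sigma\le\tau$ be predictable times in $\mathcal T$, announced by $(\sigma_k)$ and $(\tau_l)$. For fixed $k$, the sequence $(\sigma_k\vee\tau_l)_{l=1}^\infty$ announces $\tau$. Hence (2.2) and Fatou's lemma give
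$$\widetilde X^n_{\sigma_k}\ge E[\widetilde X^n_{\tau-}\mid\mathcal F_{\sigma_k}]\qquad\text{and}\qquad\widetilde X^n_{\sigma_k}\ge E[\widetilde X^n_{\tau}\mid\mathcal F_{\sigma_k}]. \tag{4.1}$$
Let $k\to\infty$ using martingale convergence, and then $n\to\infty$ using Fatou's lemma. We obtain
$$X^{(0)}_\sigma\ge E[X^{(0)}_\tau\mid\mathcal F_{\sigma-}]\qquad\text{and}\qquad X^{(0)}_\sigma\ge E[X^{(1)}_\tau\mid\mathcal F_{\sigma-}].$$
The first inequality shows that $X^{(0)}$ is a predictable strong supermartingale; integrability is the case $\sigma=0$. The second, with $\sigma=\tau$, is the right-hand inequality in (2.4).

For the left-hand inequality, take $\sigma=\tau$ in the first part of (4.1) and reverse the order of the limits. Letting $n\to\infty$ gives $X^{(1)}_{\tau_k}\ge E[X^{(0)}_\tau\mid\mathcal F_{\tau_k}]$. Letting $k\to\infty$ then gives
$$X^{(1)}_{\tau-}\ge E[X^{(0)}_\tau\mid\mathcal F_{\tau-}]=X^{(0)}_\tau,$$
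where the equality holds because $X^{(0)}$ is predictable. ∎

## References

[1] Brezis, H. and Browder, F. E. (1976). A general principle on ordered sets in nonlinear functional analysis. *Adv. Math.* **21** 355–364.

[2] Campi, L. and Schachermayer, W. (2006). A super-replication theorem in Kabanov's model of transaction costs. *Finance Stoch.* **10** 579–596.

[3] Chung, K. L. and Glover, J. (1979). Left continuous moderate Markov processes. *Z. Wahrsch. Verw. Gebiete* **49** 237–248.

[4] Czichowsky, C. and Schachermayer, W. (2016). Strong supermartingales and limits of nonnegative martingales. *Ann. Probab.* **44** 171–205. arXiv:1312.2024.

[5] Delbaen, F. and Schachermayer, W. (1994). A general version of the fundamental theorem of asset pricing. *Math. Ann.* **300** 463–520.

[6] Dellacherie, C. and Meyer, P.-A. (1978). *Probabilities and Potential.* North-Holland, Amsterdam.

[7] Dellacherie, C. and Meyer, P.-A. (1982). *Probabilities and Potential B: Theory of Martingales.* North-Holland, Amsterdam.

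[8] Föllmer, H. and Kramkov, D. (1997). Optional decompositions under constraints. *Probab. Theory Related Fields* **109** 1–25.

[9] Kardaras, C. and Žitković, G. (2013). Forward-convex convergence in probability of sequences of nonnegative random variables. *Proc. Amer. Math. Soc.* **141** 919–929. arXiv:1002.1889.

[10] Komlós, J. (1967). A generalization of a problem of Steinhaus. *Acta Math. Acad. Sci. Hungar.* **18** 217–229.

[11] Melnikov, V. (2025). Fatou limits of stochastic integrals. Preprint, arXiv:2503.06350.

[12] Mertens, J.-F. (1972). Théorie des processus stochastiques généraux, applications aux surmartingales. *Z. Wahrsch. Verw. Gebiete* **22** 45–68.
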